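# How fast grafting rays approach Teichmüller rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every grafting ray approaches a Teichmüller ray at a rate bounded by the reciprocal of a shortest saddle connection. For maximal laminations we compute the leading term of the distance, with an error bound independent of the surface and its genus. At grafting time $t$, the distance is of order $1/t$ for multicurves and $t^{-1+o(1)}$ for almost every lamination. For a residual set of laminations, any prescribed rate fails.

## 1. Introduction

Let $X$ be a complete oriented hyperbolic surface of finite area, and let $\lambda\neq0$ be a compactly supported measured lamination. The *grafting ray* is $Y_t=\mathrm{gr}_{t\lambda}X$. We write $d$ for the Teichmüller distance.

A *flat surface* is a Riemann surface with a quadratic differential. Its *singular points* are the zeros and the filled-in cusps. If $q_1$ has vertical foliation $\lambda$, let $q_t$ be obtained by stretching $q_1$ horizontally by the factor $t$. The underlying Riemann surfaces $R(t)$, $t\ge1$, form a *Teichmüller ray in direction $\lambda$*, with arclength parameter $\frac12\log t$.

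### Previous results

Díaz and Kim [DK] proved that $Y_t$ stays at bounded distance from a Teichmüller ray when $\lambda$ is a multicurve. Choi, Dumas and Rafi [CDR] extended this to every $\lambda$, with a bound depending on the topology and the injectivity radius of $X$.

The strongest general result is due to Gupta [G1, G2]: on a closed surface, the distance from $Y_t$ to a suitable Teichmüller ray tends to zero. Baba [B] proved a parametrized version that is uniform over certain sequences of generic rays. Monti [Mo] estimated the Gromov–Hausdorff distance between a rescaled grafted surface and a flat surface with injectivity radius bounded below. These results give no rate of decay for the Teichmüller distance.

### New results

Let $\sigma(t)$ be the length of the shortest non-vertical saddle connection of $q_t$. This function is continuous and nondecreasing. It tends to infinity, because $q_1$ has only finitely many saddle connections below any given length.

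**Theorem A.** *Let $X$ and $\lambda$ be arbitrary.*

1. *There is a flat surface $q_1$, with vertical foliation $\lambda$ and area $\ell_X(\lambda)$, whose ray satisfies*
$$d(Y_t,R(t))\le \frac{C}{\sigma(t)}\qquad\text{whenever }\sigma(t)\ge\sigma_0 .$$
*The constants $C,\sigma_0$ depend only on which isometry types occur among the components of $X\setminus\lambda$.*
2. *Every Teichmüller ray $R'$ in direction $\lambda$ satisfies $\liminf_{t\to\infty} t\,d(Y_t,R'(t))>0$.*

Suppose now that $X$ is closed of genus $g$ and that $\lambda$ is *maximal*, meaning that its complementary regions are ideal triangles. Then our $q_1$ is the flat surface whose horizontal foliation is Thurston's horocyclic foliation [T]. It has simple zeros and no vertical saddle connections.

For a quadratic differential $q$ with simple zeros, put $\zeta_p=\int_p\sqrt q$ near each zero $p$, and define
$$\Lambda(q)=\max_{\|\phi\|_1=1}\Big|\sum_{q(p)=0}\operatorname{Res}_p\frac{\phi}{\zeta_p\,d\zeta_p}\Big| .$$
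Here $\phi$ ranges over the holomorphic quadratic differentials on the same Riemann surface. The form $\zeta_p\,d\zeta_p$ is single valued.

**Theorem B.** *There are absolute constants $C,\sigma_0$ such that, for every closed $X$, every maximal $\lambda$, and every $t$ with $\sigma(t)\ge\sigma_0$,*
$$\Big|\,d(Y_t,R(t))-\frac{5\pi}{18}\Lambda(q_t)\Big|\le \frac{C}{\sigma(t)^{4}} .$$
*Moreover,*
$$\frac{5\pi(g-1)}{3\,t\,\ell_X(\lambda)}\le\frac{5\pi}{18}\Lambda(q_t)\le\frac{10}{9\,\sigma(t)^2}.$$

**Corollary.** *If $\lambda$ is a weighted multicurve, then $d(Y_t,R(t))\asymp 1/t$ as $t\to\infty$. On a closed surface, for almost every $\lambda$ in Thurston measure, every $X$ and every $\varepsilon>0$,*
$$\Big(\frac{5\pi(g-1)}{3\,\ell_X(\lambda)}-\varepsilon\Big)\frac1t\le d(Y_t,R(t))\le\frac{(\log t)^{1+\varepsilon}}{t}\qquad\text{for all large }t.$$

The lower bounds above concern parametrized rays. The next theorem shows that there is no universal rate, even for the distance to a ray as a set.

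**Theorem C.** *Let $X$ be closed, and let $\epsilon(t)>0$ tend to zero. For a residual set of $\lambda$, every Teichmüller ray $\mathcal R$, in any direction, satisfies*
$$\limsup_{t\to\infty}\frac{d(Y_t,\mathcal R)}{\epsilon(t)}=\infty .$$

The plan of modelling each infinitely grafted complementary region by a surface made of half-planes is Gupta's [G2]. For a rate we need a model with *bounded displacement* (Proposition 3). This is related to the existence theory of Gupta and Wolf [GW]. We prove it directly, by an energy comparison in the spirit of Dumas [D] that uses the orthogeodesic arcs of Calderon and Farre [CF]. We then show that all other errors are exponentially small. The constant $5/18$ comes from the Airy equation.

**Conventions.** Derivatives of Lipschitz maps are taken almost everywhere. For maps into a flat surface, $f'=f+v$ means that $f'$ is obtained by moving from $f$ along the straight segment given by a continuous vector field $v$ along $f$. Differentials of such maps are read in flat charts, with signs chosen compatibly.

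## 2. Coordinates on grafted surfaces

Let $W$ be the metric completion of $X\setminus\lambda$. It has finitely many components, each of finite area with geodesic boundary. Cut off each spike of $W$ along a horocyclic arc of length less than $1$. Call what remains, including the cusps, the *core* $K$. From now on, "spike" means a part that was cut off. The *depth* of a point of a spike is its distance within the spike from the cutting arc. At depth $y$ the spike has width at most $e^{-y}$.

Let $W^\infty$ be obtained from $W$ by attaching a Euclidean half-plane to each infinite boundary geodesic and a half-infinite cylinder to each closed one. We call these pieces $H_i$. They have coordinates $\zeta_i=x+iy$ with $x\ge0$.

Both $Y_t$ and $W^\infty$ carry the Thurston metric, and outside $K$ they have two orthogonal foliations. The *vertical* one extends the lamination by the geodesics running out the spikes and by the lines $x=\mathrm{const}$ in the Euclidean pieces. The *horizontal* one extends the horocyclic arcs of the spikes. Its holonomy preserves vertical arclength [T].

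In a flow box, let $y$ be vertical arclength and let $u$ be arclength along the horizontal leaf $y=0$. The metric is $|\vartheta|^2$, where
$$\vartheta=\omega\,du+i\,dy,\qquad \omega=\begin{cases}e^{\mp y}&\text{in a spike, according to its direction},\\ 1&\text{elsewhere}.\end{cases}\tag{1}$$
We call the set where the second case applies the *flat part*. On $Y_t$, the transverse measure of $t\lambda$ is $dx=\mathbf 1_{\rm flat}\,du$.

To check (1), write the developing map as $f(u,y)=A(u)(ie^y)$. Here $A$ is the Lipschitz path in $\mathrm{PSL}_2\mathbb C$ for which $A^{-1}A'$ is the vector field $\partial_z$, $-z^2\partial_z$ or $-iz\partial_z$ in the three respective cases. The first two fields move along horocycles, and the third inserts a lune. For a finite atomic measure in the box, this is the definition of grafting. The general case is a limit of these [KT], and solutions of a linear ODE depend continuously on bounded coefficients under weak convergence. Differentiating $f$ shows that $df$ is a continuous nonvanishing multiple of $\vartheta$. So $(u,y)$ are locally bi-Lipschitz coordinates and $\vartheta$ has type $(1,0)$.

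Now collapse each horocyclic arc of each spike to a point. This defines *deflation maps*
$$D:Y_t\setminus\operatorname{int}K\to\Sigma_t,\qquad D:W^\infty\setminus\operatorname{int}K\to\Sigma_\infty ,$$
given in a box by $D=x+iy$. The targets are flat surfaces with vertical boundary and no interior singularities. Each spike becomes an infinite vertical ray. It starts at a boundary corner of angle $2\pi$ and never meets the boundary again.

The surface $\Sigma_t$ is the union of the Euclidean rectangles and cylinders of a train track carrying $t\lambda$. It has area $t\ell_X(\lambda)$ and is the horizontal stretch of $\Sigma_1$. The surface $\Sigma_\infty$ consists of the $H_i$, glued along the rays just described. The boundaries of $\Sigma_t$ and $\Sigma_\infty$ are canonically identified.

Let $\rho(p)$ be the distance from $D(p)$ to the boundary, with $\rho=0$ on $K$. A point of a spike has depth at least $\rho$.

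The map $D$ is not injective, so we average it. If $\rho(p)>2$, let $\gamma_p$ be the horizontal leaf through $p=\gamma_p(0)$, parametrized by Thurston arclength. Using a flat chart along its image, set
$$\widehat D(p)=\frac12\int_{-1}^1D(\gamma_p(s))\,ds .$$

**Lemma 1.** *Suppose that each horizontal arc of a box meets the spikes in total length at most $\delta\le1$. Put $\xi=\int_0^u\omega\,du$, and normalize $x=0$ at $u=0$. Then*
$$\xi+iy=D+O(\delta),\qquad d(\xi+iy)=\vartheta+O(\delta).$$
*At points whose averaging arc lies inside the box,*
$$\widehat D=D+O(\delta),\qquad d\widehat D=\vartheta+O(\delta).$$
*The constants are absolute.*

*Proof.* The difference $\xi-x$ is a signed length within the spikes, so $|\xi-x|\le\delta$. Also $|\omega_y|$ equals $\omega$ in the spikes and $0$ elsewhere, so $|\xi_y|\le\delta$. This gives the first two estimates.

In the coordinates $(\xi,y)$ we have $dx=\mathbf 1_{\rm flat}(d\xi-\xi_y\,dy)$ and
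$$\widehat D=\frac12\int_{-1}^1x(\xi+s,y)\,ds+iy .$$
The real part is $\xi+O(\delta)$. Its $\xi$-derivative is $\frac12\big(x(\xi+1,y)-x(\xi-1,y)\big)=1+O(\delta)$, and its $y$-derivative is $O(\delta)$. ∎

## 3. A flat model for a complementary region

In this section $W$ denotes one component, and constants depend only on $W$. We fill in the cusps as marked points.

Each end of $\Sigma_\infty$ is either a cycle of $n\ge1$ half-planes or a half-cylinder, in which case we put $n=0$. Let $d\zeta^2$ be its flat differential. Such an end is conformally a punctured disc, with coordinate $w$, on which $d\zeta^2$ has a pole of order $n+2$ ([S, §7], [G2, §2.2]). For $n\geq1$ we have $\rho\asymp|w|^{-n/2}$.

We first give holomorphic charts on $W^\infty$. On $H_i$ use $\eta=D$. Near a spike, normalize the developing map $f$ so that the spike lies in the strip $0\le\operatorname{Re}f\le1$. On the spike and its two adjacent half-planes,
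$$f=s+ie^{-iD},$$
where $s=\operatorname{Re}f$ on the spike and $s=0,1$ on the two half-planes. For large $\operatorname{Im}D$, put
$$\eta=D+i\log(1-ise^{iD}).$$
Then $f=ie^{-i\eta}$ and $d\eta=\vartheta/(1-ise^{iD})$. So every point with large $\rho$ has a disc of definite radius with a holomorphic coordinate $\eta$ satisfying
$$\eta=D+O(e^{-\rho}),\qquad d\eta=\vartheta+O(e^{-\rho}),\qquad \{f,\eta\}=\tfrac12 .\tag{2}$$
The braces denote the Schwarzian derivative.

**Lemma 2.** *There is a conformal map $\kappa$ from a neighbourhood of each end of $W^\infty$ onto a neighbourhood of the corresponding end of $\Sigma_\infty$, with*
$$\kappa=D+O(\rho^{-4}),\qquad d\kappa=\vartheta+O(\rho^{-4}).$$

*Proof.* For $n=0$ take $\kappa=D$. Let $n\ge1$. By Lemma 1, $\widehat D$ has Beltrami coefficient $O(e^{-\rho})$ near the end. It is a homeomorphism there, since it maps horizontal lines monotonically to the corresponding horizontal lines. So the end of $W^\infty$ is a puncture. Let $z$ be a holomorphic coordinate vanishing at it.

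The quasiconformal map $\Psi(w)=z\circ\widehat D^{-1}(w)$ has Beltrami coefficient $O(|w|^m)$ for every $m$. Its derivatives are locally in $L^p$ for some $p>2$. By the Teichmüller–Wittich–Belinskii theorem, $\Psi(w)/w$ has a nonzero limit at $0$. Both facts are in [LV, Ch. V].

Hence $w^{-m}\Psi_{\bar w}\in L^p$ near $0$, and its Cauchy transform $T_m$ is bounded. The function $\Psi_m=\Psi-w^mT_m$ is holomorphic, and $\Psi_m'(0)\ne0$ for $m\ge2$. Put $\kappa=\Psi_m^{-1}\circ z$. Then
$$\kappa\circ\widehat D^{-1}(w)=w+O(|w|^m).$$
The corresponding flat displacement is $O(|w|^{m-1-n/2})$, which is $O(\rho^{-4})$ for large $m$. The derivative estimate follows from (2) and Cauchy's estimate for $\kappa-\eta$. ∎

**Proposition 3.** *There are a flat surface $P$ and a conformal homeomorphism $h:W^\infty\to P$ with the following properties.*

(a) *$P$ is obtained by gluing the pieces $H_i$ isometrically along their boundaries. The boundaries form a connected finite graph $G$, possibly with infinite legs. The singular set is nonempty and lies in $G$.*

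(b) *Outside a compact set, the gluing agrees with that of $\Sigma_\infty$. Regarding $D$ as a map to $P$, we have, for large $\rho$,*
$$h=D+O(1),\qquad dh=\vartheta+O(\rho^{-1}).$$

*Proof.* **Step 1: an energy estimate.** Let $L$ be large. Take $K$ together with the spikes up to depth $L$, and add the outward horizontal segments of length $L$ along the geodesic boundary. Double this surface across its horizontal sides, taking two disjoint copies if there are none. Call the result $V_L$. With the marked points removed, it has Euler characteristic $-\operatorname{Area}(W)/\pi<0$. Its boundary circles have disjoint Euclidean collars of width $L$. Let $A_L$ be their total area.

We apply the Jenkins–Strebel heights theorem [S, §§20–21]. It gives an integrable quadratic differential $\psi_L$ for which $V_L$ consists of vertically foliated cylinders of width $L$, one along each boundary circle. They are glued along a graph $G_L$ containing all singular points. These cylinders minimize $\sum L^2/\mathrm{modulus}$ among disjoint annuli in their homotopy classes. Comparing with the collars gives $\|\psi_L\|_1\le A_L$.

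Let $x_L$ be the $|\psi_L|$-distance to $G_L$. Then $\psi_L=(2\partial x_L)^2$ off $G_L$, and
$$\int_{V_L}|\nabla x_L|^2\le A_L .\tag{3}$$

From a point $p\in\partial W$, follow the perpendicular geodesic into $W$ up to the cut locus of $\partial W$. For almost every $p$, exactly one other such segment ends at the same point. Call its initial point $p^*$. The involution $p\mapsto p^*$ is locally a reflection, so it preserves length. Deep in a spike it preserves depth, and the segments go no deeper than $p$. Thus, for large $L$, it restricts to the truncated boundary, and the segments lie in the truncated surface.

Join the segments at $p$ and $p^*$, and extend both ends horizontally across the collars. The resulting arc is not homotopic into $\partial V_L$. Otherwise, folding the double would give a homotopy into a single vertical side, whereas lifts of the arc cross two different boundary geodesics of $\widetilde W$. So the arc meets $G_L$, and the variation of $x_L$ along it is at least $2L$.

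Integrate over $p$, in both copies. The perpendicular segments have disjoint interiors, and the area element along them is $\cosh s\,ds\,dy\ge ds\,dy$. Writing "flat" and "hyp" for the Euclidean and hyperbolic parts of $V_L$, we obtain
$$\int_{\rm flat}|\partial_xx_L|+\int_{\rm hyp}|\nabla x_L|\ge A_L .$$
Expanding the squares below and using (3) gives
$$\int_{\rm flat}\Big[(|\partial_xx_L|-1)^2+(\partial_yx_L)^2\Big]+\int_{\rm hyp}(|\nabla x_L|-1)^2\le2\operatorname{Area}(W).\tag{4}$$
The first integrand equals $\min_\pm|\sqrt{\psi_L}\pm\vartheta|^2$.

Restrict to one copy. By (4), the $\psi_L$ are locally bounded in $L^1$. A subsequence converges to a quadratic differential $\psi$ on $W^\infty$, holomorphic except for at most simple poles at the marked points. Fatou's lemma and the finiteness of $\operatorname{Area}(W)$ give
$$\min_\pm|\sqrt\psi\pm\vartheta|\in L^2(W^\infty\setminus K).\tag{5}$$

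**Step 2: the ends.** Near an end, write $\kappa_*\psi=k\,d\zeta^2$. By (5) and Lemma 2, the function $m=\min_\pm|\sqrt k\pm1|$ is square integrable in the flat metric. Since $|k-1|\le m(2+m)$, the mean value inequality on flat discs of fixed radius gives $k\to1$.

Take the branch of $\sqrt k$ near $1$. Then $(\sqrt k-1)^2d\zeta^2$ is integrable, so it has at most a simple pole at $w=0$. Hence $\sqrt k-1=O(|w|^{(n+1)/2})=O(\rho^{-1})$, and $(\sqrt k-1)\,d\zeta$ has a primitive $\beta=O(|w|^{1/2})$ with the same sign ambiguity as $d\zeta$.

The map $\Phi(\zeta)=\zeta+\beta$ is therefore a well-defined conformal map near the end. It pulls $d\zeta^2$ back to $k\,d\zeta^2$. So $j=\Phi\circ\kappa$ satisfies
$$j^*d\zeta^2=\psi,\qquad j=D+o(1),\qquad dj=\vartheta+O(\rho^{-1}).\tag{6}$$
Let $P=(W^\infty,\psi)$, and let $h$ be the identity map. By (6), $P$ is complete.

**Step 3: the half-plane structure.** If there is no marked point, the pole orders and Gauss–Bonnet show that $\psi$ has $\operatorname{Area}(W)/\pi>0$ zeros, counted with multiplicity. So $P$ has a singular point.

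Every unmarked zero of $\psi$ is a limit of zeros of $\psi_L$. The function $x_L$ vanishes at those zeros and at the marked points, and it is $1$-Lipschitz for $|\psi_L|$. After passing to a subsequence, $x_L$ converges locally uniformly to a function $x_\infty\ge0$ that vanishes at all singular points. Near any other point, $x_\infty=|\operatorname{Re}\zeta'|$ for some natural coordinate $\zeta'$ of $\psi$, because the corresponding statement holds for $x_L$.

Thus $G=\{x_\infty=0\}$ is a locally finite vertical graph. On its complement, the gradient of $x_\infty$ is a unit horizontal vector field. Its forward flow meets no singular point and is defined for all time. Its backward flow reaches $G$ at time $x_\infty$. So each component of $P\setminus G$ is a half-plane or a half-cylinder, and $P$ retracts onto $G$. Hence $G$ is connected, with finitely many vertices and edges.

**Step 4: the gluing.** By (6), an end of $P$ has the same number $n$ of half-planes as the corresponding end of $\Sigma_\infty$. Label them $H_i'$ so that $j^{-1}$ sends horizontal rays of $H_i$ eventually into $H_i'$. Choose the vertical origin of the coordinate $\zeta_i'$ on $H_i'$ so that $j^{-1}$ reads
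$$\zeta_i'=\zeta_i+c_i,\qquad c_i\in\mathbb R .$$
Do the same for the half-cylinders.

Far out, consecutive half-planes are glued by maps $\zeta_{i+1}=-\zeta_i+b_i$ and $\zeta'_{i+1}=-\zeta'_i+b_i'$, with $b_i,b_i'$ purely imaginary. Continuing $j^{-1}$ across the common ray gives $b_i+c_{i+1}=b_i'-c_i$. Hence
$$b_i=b_i',\qquad c_{i+1}=-c_i .\tag{7}$$
Identify $H_i$ with $H_i'$ by $\zeta_i'=\zeta_i$. This gives (a). By (7) the two gluings agree far out. By (6) we have $h=D+c_i+o(1)$ and the required bound on $dh$. ∎

**Proposition 4.** *If $W$ is an ideal triangle, then $P=(\mathbb C,d\zeta^2)$ with $\zeta=z^{3/2}$, and the gluing is that of the horocyclic foliation. In the coordinate $\zeta$,*
$$h=D+\frac aD+O(\rho^{-3}),\qquad dh=\Big(1-\frac a{D^2}\Big)\vartheta+O(\rho^{-4}),\qquad a=\frac5{18}.$$

*Proof.* Here $W^\infty\cong\mathbb C$, and $\psi$ has a pole of order five at infinity. So we can normalize $\psi=\frac94z\,dz^2$, and $G$ is a tripod.

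Its vertex is determined by the three gluing maps at infinity, because their composition reverses the orientation of a line and so has a unique fixed point. The three mutually tangent horocyclic arcs of $W$ give a gluing with these maps. This proves the first assertion.

Since $n=3$, (7) gives $c_i=0$. Hence $h=\Phi\circ\kappa$ near infinity, with
$$\Phi(\zeta)=\zeta+\sum_{m>0\text{ odd}}a_mz^{-m/2}.$$
The map $D$ conjugates the order three rotation of $W^\infty$ to a rotation of $\mathbb C$. The map $h$ conjugates it to an affine map at bounded flat distance from that rotation, hence to the same rotation. As $\kappa=D+O(\rho^{-4})$, this symmetry forces $a_1=a_5=a_7=0$. The stated expansions follow, with $a=a_3$.

It remains to compute $a$. Identify $W^\infty$ with $\mathbb C$ by $h$. The charts (2) satisfy $\eta=\zeta-a/\zeta+O(|\zeta|^{-3})$. By Cauchy's estimates,
$$\{f,\zeta\}=\tfrac12(\eta')^2+\{\eta,\zeta\}=\tfrac12+a\zeta^{-2}+O(|\zeta|^{-3}).$$
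Since $\{\zeta,z\}=-\frac58z^{-2}$, this gives
$$\{f,z\}=\tfrac98z+\big(\tfrac94a-\tfrac58\big)z^{-2}+O(|z|^{-7/2}).$$
The developing map $f$ is locally univalent on $\mathbb C$, so its Schwarzian is entire. By Liouville's theorem it equals $\frac98z$. Thus $a=5/18$. ∎

## 4. Proof of Theorem A

Apply Proposition 3 to every component of $W$, and let $P$ and $h$ now denote the disjoint unions. Enlarge $K$ so that the two gluings agree along all the remaining spikes and these contain no vertex of $G$. Then $P$ is obtained from $\Sigma_\infty$ by gluing $\partial\Sigma_\infty$ onto a compact graph $G_0\subset G$.

Glue $\partial\Sigma_t$ by the same rule, and call the resulting flat surface $q_t$. It is the horizontal stretch of $q_1$ and has area $t\ell_X(\lambda)$. We specify its marking below.

Put $r=\sigma(t)/100$ and assume that $r$ is large. Until §4.3, all constants, including the meaning of "large", depend only on the isometry types of the components of $W$.

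### 4.1. Collars and spikes

**Lemma 5.** *The $40r$-neighbourhoods of the boundary in $\Sigma_t$ and $\Sigma_\infty$ are canonically isomorphic as flat surfaces. So are the $40r$-neighbourhoods of $G_0$ in $q_t$ and $P$.*

*Proof.* Grow the neighbourhood of $\partial\Sigma_t$. It is a copy of the one in $\Sigma_\infty$ until it first touches itself. If that happens at radius at most $40r$, there is a straight segment of length at most $80r$ through the interior, with both ends on the boundary. This segment is not vertical, because the vertical rays leaving the corners never return to the boundary.

In $q_t$, slide one endpoint along an edge of $G_0$ towards a singular point. Stop when the moving segment first meets a singular point, and cut it there. Repeat with the other endpoint. The edges of $G_0$ are vertical and have bounded length, so we obtain a non-vertical saddle connection of length at most $80r+C$. This is less than $\sigma(t)$, a contradiction. ∎

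**Lemma 6.** *Let $I\subset Y_t$ be a horizontal arc whose interior avoids $K$, with $D(I)$ of length at most $10r$. If $I$ crosses spikes only at depth at least $y_0$, then its total length in the spikes is at most $4e^{-y_0}$.*

*Proof.* Each spike crossed by $I$ leads back to $K$ on one of the two sides of $I$. Fix a side, and consider only the crossings belonging to it.

Take two such crossings, with depths $y\le y'$, and suppose that no crossing between them has depth less than $y$. We claim that $y'-y\ge30r$.

Flow the part of $D(I)$ between them vertically, towards the chosen side, for time $y$. It meets no corner before that time. We obtain a horizontal segment of positive length that starts at a corner. From its other end, a vertical segment of length $y'-y$ leads to a corner. If $y'-y<30r$, Lemma 5 transfers this path to $\Sigma_\infty$. There the horizontal segment enters the interior of a half-plane, whose vertical lines never meet the boundary. This contradiction proves the claim.

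Choose a shallowest crossing, then a shallowest crossing in each of the two remaining subarcs, and continue in this way. These choices exist and exhaust the crossings, since only finitely many crossings lie below any given depth. Generation $m\ge0$ has at most $2^m$ members. By the claim, they have depth at least $y_0+30rm$. The total width is therefore at most
$$e^{-y_0}\sum_{m\ge0}(2e^{-30r})^m\le2e^{-y_0}.$$
Adding the two sides proves the lemma. ∎

### 4.2. The quasiconformal map

Put $\delta=e^{-r/2}$. Since depth is at least $\rho$, Lemmas 1 and 6 give
$$\widehat D=D+O(\delta),\qquad d\widehat D=\vartheta+O(\delta)\qquad\text{on }\{\rho\ge r/2\}\subset Y_t.\tag{8}$$

Next we define an embedding $\iota:\{\rho\le3r\}\to W^\infty$. By Lemma 5, its domain consists of $K$, the spikes up to depth $3r$, and disjoint horizontal arcs leaving the geodesic boundary of these pieces. Let $\iota$ be the identity on $K$ and on these truncated spikes. Let it send each horizontal arc isometrically into the corresponding horizontal ray of $W^\infty$.

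Under $D$, these arcs run into the interiors of the $H_i$. By Lemma 5, the vertical lines through them avoid the boundary for a distance of at least $30r$. So the arcs cross spikes only at depth at least $30r$. On them, $\iota$ is the map $\xi+iy$ of Lemma 1. Lemmas 1 and 6 give, outside $K$,
$$D\circ\iota=D+O(\delta),\qquad \iota^*\vartheta=\vartheta+O(\delta).\tag{9}$$
By Proposition 3 and Lemma 5, we may regard $h\iota$ as a map into $q_t$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On $q_t$, put $\chi_r=\chi(\operatorname{dist}(\cdot,G_0)/r)$. Define $F:Y_t\to q_t$ by
$$F=\begin{cases}h\iota,&\rho\le r/2,\\ \widehat D+(\chi_r\circ\widehat D)\,(h\iota-\widehat D),&r/2\le\rho\le3r,\\ \widehat D,&\rho\ge3r.\end{cases}\tag{10}$$
The formulas agree where the regions meet. By (8) and (9), the Beltrami coefficient of $F$ is $O(\delta)$ in the first and third regions. In the middle region, Proposition 3 gives
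$$h\iota-\widehat D=O(1),\qquad d(h\iota)=\vartheta+O(1/r).$$
As $|d\chi_r|=O(1/r)$, we have $dF=\vartheta+O(1/r)$ there.

Thus $F$ is a nonconstant quasiregular map with Beltrami coefficient $O(1/r)$. With the cusps filled in, it is a branched covering of closed connected surfaces. It maps $\{\rho\ge r/2\}$ to points at distance at least $r/2-C$ from $G_0$, and it is injective on $\{\rho\le r/2\}$. So points near $G_0$ have exactly one preimage. Hence $F$ has degree one and is a quasiconformal homeomorphism. It takes the cusps to the marked points.

Use $F$ to mark $q_t$. Identify the surfaces $Y_t$ with each other, and likewise the $q_t$, by horizontal stretching of the flat parts. Formula (10) then depends continuously on $t$. So the markings for different large $t$ agree, and the $q_t$ lie on a single Teichmüller ray $R$.

On $\{\rho\ge3r\}$, the map $F$ is homotopic to $D$ by straight segments, and the rest of $\Sigma_t$ is a collar. So, with this marking, $\Sigma_t$ is the foliated train track neighbourhood of $t\lambda$, and $q_t$ is obtained by collapsing its complement onto spines. The vertical foliation of $q_t$ is therefore $t\lambda$.

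The dilatation bound gives $d(Y_t,R(t))=O(1/r)$, which proves part 1.

### 4.3. The lower bound

Write $\ell=\ell_X(\lambda)$. We use two standard facts. Extremal lengths on two surfaces at distance $d$ differ by a factor of at most $e^{2d}$. Also, by [GM],
$$\operatorname{Ext}_Y(\mu)=\sup_\gamma\frac{i(\mu,\gamma)^2}{\operatorname{Ext}_Y(\gamma)},\tag{11}$$
where $\gamma$ ranges over simple closed curves or, equivalently, over nonzero measured laminations.

Let $U$ be an equivariant Lipschitz map from $\widetilde Y$ to the tree dual to $\mu$. In the conformal metric $|dU|$, curves homotopic to $\gamma$ have length at least $i(\mu,\gamma)$, apart from a family of modulus zero. So (11) gives $\operatorname{Ext}_Y(\mu)\le\int_Y|dU|^2$.

For $Y=Y_t$ and $\mu=t\lambda$, the natural map $U$ is locally the function $x$. It is constant on each complementary region and has energy $t\ell$. We lower this energy by a definite amount.

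Fix a short segment of $\partial W\cap K$, with parameter $y$. For large $t$, the adjacent box $0\le x\le1$ is embedded. Choose a smooth function $0\le\varphi\le1$ on $K$, supported near an interior point of this segment, with boundary values $\varphi_0(y)\not\equiv0$. Extend it to the box by $\varphi=\varphi_0(y)(1-x)$, and put $x=0$ on the side of $K$. Then
$$\int\langle\nabla x,\nabla\varphi\rangle=-\int\varphi_0\,dy<0,\qquad\int|\nabla\varphi|^2\le C,$$
with $C$ independent of $t$.

Replace $x$ by $x+\varepsilon\varphi$, which takes values in the same segment of the tree. For a fixed small $\varepsilon>0$, this gives
$$\operatorname{Ext}_{Y_t}(t\lambda)\le t\ell-c\tag{12}$$
with $c>0$ independent of $t$.

Part 1 shows that $\operatorname{Ext}_{Y_t}(t\lambda)/t\to\ell$. Along any ray $R'$ in direction $\lambda$, we have $\operatorname{Ext}_{R'(t)}(t\lambda)=t\ell'$ for a constant $\ell'$. If $\ell'\ne\ell$, then $\liminf d(Y_t,R'(t))>0$. If $\ell'=\ell$, then (12) gives $d(Y_t,R'(t))\ge c/(2t\ell)$. This proves part 2. ∎

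## 5. The leading term

**Proof of Theorem B.** All components of $W$ are ideal triangles, so the constants of §§4.1–4.2 are absolute. By Proposition 4, the horizontal foliation of $q_t$ is the horocyclic foliation. Each component of $G_0$ is a tripod of fixed size centred at a zero $p$.

Near each zero use the coordinate $\zeta=\zeta_p$, and define
$$\nu_0=\frac a\zeta\,\frac{\partial\chi_r}{\partial\bar\zeta},\qquad a=\frac5{18}.$$
This Beltrami coefficient is supported in disjoint annuli around the zeros. It has size $O(r^{-2})$ and Lipschitz constant $O(r^{-3})$.

In the middle region of (10), Proposition 4 together with (8) and (9) gives
$$h\iota-\widehat D=\frac a{\widehat D}+O(r^{-3}),\qquad d(h\iota)=\Big(1-\frac a{\widehat D^{2}}\Big)\vartheta+O(r^{-4}).$$
Differentiating (10), we find
$$dF=\big(1+O(r^{-2})\big)\vartheta+\big(\nu_0\circ\widehat D+O(r^{-4})\big)\bar\vartheta .$$
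Since $F-\widehat D=O(1/r)$, we may replace $\nu_0\circ\widehat D$ by $\nu_0\circ F$. In the other two regions the Beltrami coefficient is $O(\delta)$. So the Beltrami coefficient $\nu$ of $F^{-1}$ satisfies
$$\|\nu+\nu_0\|_\infty=O(r^{-4}).$$

The Reich–Strebel inequalities [GL, Ch. 4] say that the extremal dilatation $K_0$ in the class of $\nu$ satisfies
$$\frac1{K_0}\le\inf_{\|\phi\|_1=1}\int\frac{|1-\nu\phi/|\phi||^2}{1-|\nu|^2}|\phi|,\qquad K_0\le\sup_{\|\phi\|_1=1}\int\frac{|1+\nu\phi/|\phi||^2}{1-|\nu|^2}|\phi| .$$
Expanding them gives, with absolute constants,
$$d(Y_t,R(t))=\sup_{\|\phi\|_1=1}\Big|\int\nu\phi\Big|+O(\|\nu\|_\infty^2)=\sup_{\|\phi\|_1=1}\Big|\int\nu_0\phi\Big|+O(r^{-4}).$$
Apply Stokes' theorem to the form $\chi_r\phi/(\zeta\,d\zeta)$ on each annulus. Since $\chi_r$ is $1$ on the inner boundary and $0$ on the outer one,
$$\int\nu_0\phi=-\pi a\sum_p\operatorname{Res}_p\frac\phi{\zeta_p\,d\zeta_p}.$$
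This proves the first assertion.

For $\phi=q_t$, each of the $4g-4$ residues equals $3/2$. Thus $\Lambda(q_t)\ge(6g-6)/(t\ell_X(\lambda))$.

For the upper bound, the open discs $B_p$ of radius $\sigma(t)/2$ about the zeros are embedded and disjoint. For $0<s<\sigma(t)/2$,
$$s\,\Big|\operatorname{Res}_p\frac\phi{\zeta\,d\zeta}\Big|\le\frac1{2\pi}\int_{|\zeta|=s}\Big|\frac{\phi}{d\zeta^2}\Big|\,|d\zeta| .$$
Integrating in $s$ bounds the residue by $\frac4{\pi\sigma(t)^2}\int_{B_p}|\phi|$. Summing over $p$ gives $\Lambda(q_t)\le4/(\pi\sigma(t)^2)$. ∎

The next lemma shows that the order of growth of $\sigma$ depends only on $\lambda$.

**Lemma 7.** *Let $X$ be closed, and let $q_1$ be any flat surface with vertical foliation $\lambda$. Choose a point in each component of $X\setminus\lambda$. Then, for $t\ge1$,*
$$\sigma(t)\asymp\min_{p,p'}\big(d_{\mathbb H^2}(p,p')+t\,i([p,p'],\lambda)\big),$$
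*where $p,p'$ range over lifts of the chosen points that lie in different components of $\mathbb H^2\setminus\widetilde\lambda$.*

*Proof.* Let $T$ be the tree dual to $\lambda$. The number $\sigma(t)$ is the least distance in $\widetilde q_t$ between two zeros with different images in $T$. Horizontal stretching preserves flat geodesics, and flat geodesics minimize transverse measure. Hence $d_{q_t}\asymp d_{q_1}+t\,d_T$.

The lifted zeros and the lifted chosen points both map onto the set of branch points of $T$. Choose equivariant maps between these two sets, in both directions, that preserve the image in $T$. They are quasi-isometries by the Švarc–Milnor lemma. Both sets are uniformly discrete, so the additive errors can be absorbed in multiplicative constants. ∎

**Proof of the Corollary.** If $\lambda=\sum c_i\gamma_i$, every non-vertical saddle connection crosses a cylinder. So $\sigma(t)\ge t\min c_i$, and Theorem A gives the first assertion.

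For the second, we use the easy half of Masur's logarithm law [Ma]. In the principal stratum, the unit area surfaces with a saddle connection shorter than $\tau$ have Masur–Veech measure $O(\tau^2)$ [MS]. This measure is invariant under the Teichmüller flow. By Borel–Cantelli, for almost every surface the shortest saddle connection at every large integer time $n$ is at least $n^{-1/2-\varepsilon/4}$. Lengths change by a bounded factor between integer times. In our normalization, this says
$$\sigma(t)^2\ge c\,t\,(\log t)^{-1-\varepsilon/2}\qquad\text{for large }t.$$

The Masur–Veech measure class is locally the product of the Thurston measure classes of the two foliations. So for almost every $\lambda$, the lamination is maximal and the bound holds for some flat surface with vertical foliation $\lambda$. By Lemma 7 it then holds for all such surfaces, in particular for the one attached to any $X$. Apply Theorem B, noting that $\sigma(t)^{-4}=o(1/t)$, and let $\varepsilon$ run through a sequence tending to zero. ∎

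## 6. Proof of Theorem C

A ray in the direction of a multicurve is called a *Jenkins–Strebel ray*. Its *endpoint* is the marked noded surface obtained by attaching half-infinite cylinders to its vertical critical graph. We use two known facts.

* Asymptotic Jenkins–Strebel rays have proportional cylinder moduli and the same endpoint ([FM, Cor. 3.10], [A]).
* A punctured hyperbolic Riemann surface of finite type has a unique flat structure made of one half-infinite cylinder at each puncture, with prescribed circumferences [S, §23].

In the first fact, it does not matter whether the rays are asymptotic as sets or after a shift of arclength. Indeed, if they are asymptotic as sets, the triangle inequality shows that the difference between the parameters of nearest points converges.

For $N\in\mathbb N$, let $A_N$ be the set of $\lambda\ne0$ for which there is a ray $\mathcal R$ in direction $\lambda$, starting within distance $N$ of $X$, such that
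$$d(\mathrm{gr}_{t\lambda}X,\mathcal R)\le N\epsilon(t)\qquad\text{for all }t\ge N.\tag{13}$$
Grafting is continuous, closed balls are compact, and rays depend continuously on their initial point and direction. So $A_N$ is closed.

**Claim.** *$A_N$ has empty interior.*

Suppose not. Then its interior contains a weighted nonseparating simple closed curve $b\alpha$, since these are dense. Let $G$ be the vertical critical graph of the flat surface that Theorem A attaches to $(X,b\alpha)$. It is a marked metric spine of $X\setminus\alpha$, and both of its boundary cycles have length $\ell_X(\alpha)$.

Let $\beta\ne\alpha$ be a simple closed geodesic disjoint from $\alpha$. For small $c>0$ we have $b\alpha+c\beta\in A_N$. Let $q^c$ be the initial flat surface of a ray satisfying (13) for this lamination, and let $\mathcal H_c$ be its horizontal foliation.

This ray is asymptotic to the ray of Theorem A. Both have cylinders of widths $b$ and $c$ at time $1$. By construction, the circumferences for the ray of Theorem A are $\ell_X(\alpha)$ and $\ell_X(\beta)$. Proportionality of the moduli gives
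$$\frac{i(\mathcal H_c,\beta)}{i(\mathcal H_c,\alpha)}=\frac{\ell_X(\beta)}{\ell_X(\alpha)}.\tag{14}$$

Let $c\to0$ along a sequence for which $q^c$ converges to some $q^0$. The ray of $q^0$ satisfies (13) for $b\alpha$. So it has the same endpoint as the ray that Theorem A attaches to $(X,b\alpha)$. By the second fact above, the critical graph of $q^0$ is a rescaled copy of $G$. Passing to the limit in (14) gives
$$\ell_G(\beta)=\ell_X(\beta),$$
where $\ell_G$ denotes length in $G$. This holds for every such $\beta$.

Choose simple closed geodesics $\beta_1,\beta_2$ in $X\setminus\alpha$ that meet exactly once. Both classes $\beta_1\beta_2^{\pm1}$ are simple. Smoothing corners shows that both have $X$-length strictly less than $\ell_X(\beta_1)+\ell_X(\beta_2)$. But for two hyperbolic isometries of a tree, at least one of the two products has translation length at least the sum of their translation lengths [CM, §1]. Applying this to $\widetilde G$ gives a contradiction, which proves the claim.

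Let $E$ be the set of $\lambda\neq0$ such that $i(\lambda,\mu)=0$ only when $\mu$ is a multiple of $\lambda$. This is a $G_\delta$ set, by continuity of $i$ and compactness of $\mathcal{PML}$. It is dense, since it contains the stable laminations of pseudo-Anosov maps. So $E\setminus\bigcup_NA_N$ is residual.

Take $\lambda$ in this set. Suppose that a ray $\mathcal R$, in some direction $\mu$, satisfies $d(Y_t,\mathcal R)=O(\epsilon(t))$. Let $Z_t\in\mathcal R$ be a nearest point to $Y_t$. By (12), $\operatorname{Ext}_{Z_t}(\lambda)\to0$, while $\operatorname{Ext}_{Z_t}(\mu)$ is bounded. Then (11) gives $i(\lambda,\mu)=0$, so $\mathcal R$ has direction $\lambda$. Thus $\lambda\in A_N$ for large $N$, a contradiction. ∎
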